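\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\scri}{\mathscr I}
\newcommand{\aI}{\alpha_{\!\scri}}
\newcommand{\bI}{\beta_{\!\scri}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sft}{\mathsf t}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\up}{\underline p_1}
\newcommand{\sD}{\slashed\Delta}
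\newcommand{\sN}{\slashed\nabla}
\newcommand{\CIc}{C_{\rm c}^\infty}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\smallskip$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Optimal weights for edge-b estimates]{Optimal weights for edge-b estimates on asymptotically flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L05, Secondary 35B40, 35B34, 58J47}

\begin{abstract}
We study the range of weights in which forward solutions of wave type equations on non-trapping asymptotically Minkowskian spacetimes obey lossless estimates in edge-b-Sobolev spaces. Hintz and Vasy proved such estimates below a decay threshold at timelike infinity, under structural assumptions at null infinity. For scalar operators we remove these assumptions and find necessary and sufficient conditions on the weights. We then pass the threshold, for forcing terms with extra decay at null infinity. The resulting decay rate is limited by resonances, by a Laplace invariant at null infinity, and by the regularity of the coefficients there; each of these restrictions is sharp. On Minkowski space we obtain the exact range of weights in all spatial dimensions $n\geq2$.
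\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the action of forward solution operators on the edge-b-Sobolev spaces of Hintz and Vasy \cite{HV}. We extend their global estimate to more weights and to more operators, and we identify the obstructions to going further.

We start on Minkowski space $(\R^{1+n},g_0)$, $n\geq2$. Put $m=\frac{n-1}2$, $t_*=t-r$, and $\Omega=\{t\geq0\}$. In $\Omega$, decay at spacelike infinity $I^0$, null infinity $\scri^+$, and timelike infinity $I^+$ is measured by powers of
\[
 \rho_0\sim\frac1{1+\max(-t_*,0)},\qquad x\sim\Bigl(\frac{\la t_*\ra}{\la t+r\ra}\Bigr)^{1/2},\qquad \rho_+\sim\frac1{1+\max(t_*,0)}.
\]
The space $\dot H^{(s;k),(\alpha_0,2\aI,\alpha_+)}$ consists of the functions with support in $\Omega$ which lie in $\rho_0^{\alpha_0}x^{2\aI}\rho_+^{\alpha_+}L^2(\R^{1+n})$ together with $s$ edge-b-derivatives and $k$ further b-derivatives; see \S\ref{SsCoord}. Writing $G$ for the forward solution operator, we ask for which weights
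\begin{equation}\label{EqMap}
 G\colon\dot H^{(s-1;k),(\alpha_0+2,\,2\bI+2,\,\alpha_++2)}\to\dot H^{(s;k),(\alpha_0,\,2\aI,\,\alpha_+)}
\end{equation}
is bounded. For $\Box_{g_0}$ and $s\in\N$, $k\in\N_0$, this holds by \cite[Theorem~1.2]{HV} when
\begin{equation}\label{EqHV}
 \bI=\aI,\qquad \alpha_++\half<\aI<\min(-\half,\alpha_0+\half).
\end{equation}
These conditions force $\alpha_+<-1$, which limits the pointwise decay to $t^{-m+\eps}$. The problem of doing better is raised in \cite[Remarks~8.4 and 9.4]{HV}. The barrier disappears when the two weights at $\scri^+$ are allowed to differ.

\begin{thm}[The full range on Minkowski space]\label{ThmMink}
Let $s\in\N$, $k\in\N_0$. For $\Box_{g_0}$, the map~\eqref{EqMap} is bounded if and only if
\[
 \aI\leq\bI,\qquad \aI<\min(-\half,\alpha_0+\half),\qquad \alpha_++\half<\bI,\qquad \alpha_+\leq\alpha_0,
\]
and, in case $n$ is even, $\alpha_+<\frac{n-3}2$.
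\end{thm}

Our main result concerns the scalar operators $P$ of \cite[\S9]{HV}, whose definition we recall as (A1)--(A3) in \S\ref{SsOp}. They are asymptotically homogeneous at $I^+$, and near $\scri^+$ they take the form
\[
 P=\frac2r(r\pa_r+m+p_1)\pa_{t_*}+r^{-2}\sD+\frac{p_0}{2r}
\]
up to second order edge-b-operators of relative size $x^{2\ell}$. Here $0<\ell\leq\frac12$ (called $\ell_{\!\scri}$ in \cite{HV}), and $p_1$ and $\la t_*\ra p_0$ are complex-valued functions on the compact manifold $\scri^+$. Let $\up=\min_{\scri^+}\Re p_1$. Under a spectral assumption at $I^+$, \cite[Theorem~9.2]{HV} gives~\eqref{EqMap} in the range~\eqref{EqHV}, with $-\frac12+\up$ in place of $-\frac12$. Its proof requires $P$ to be \emph{special admissible}, that is, $p_0=0$ and $p_1$ real; the general case is left open in \cite[Remark~6.5]{HV}.

We make no assumption on $p_0,p_1$. The quantity which matters is the Laplace invariant
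\[
 h=\la t_*\ra\bigl(\tfrac14p_0-\pa_{t_*}p_1\bigr)\in C^0(\scri^+).
\]
With $\inf\emptyset=\infty$, we set
\[
 p_*=\inf_{\supp h}\Re p_1,\qquad d_*=\min(p_*,\up+\ell),\qquad
 B_\bullet=\max_{\scri^+\cap I^\bullet}\frac{|h|-\Re h}{2(\Re p_1-\frac12-\bI)}\quad(\bullet=0,+),
\]
where $\bI<-\frac12+p_*$, and the quotient is $0$ wherever $h=0$. Thus $B_0=B_+=0$ when $p_0=0$. Finally, $\hat L(w)$ denotes the action of the homogeneous model of $P$ at $I^+$ on functions of degree $w-m$; see \S\ref{SsOp}. It is conjugate to a multiple of the operator $\widehat{P_+}(i(w-m))$ of \cite[\S8]{HV}.

\begin{thm}[Forward solutions beyond the threshold]\label{ThmMain}
Let $P$ satisfy {\rm(A1)--(A3)}, and suppose that
\begin{equation}\label{EqCond}
\begin{gathered}
 \aI\leq\bI<-\half+d_*,\qquad \aI<-\half+\up,\\
 \alpha_++\half+B_+<\bI<\alpha_0+\half-B_0.
\end{gathered}
\end{equation}
\begin{enumerate}
\item The inverse of $\hat L(w)$ continues meromorphically from $\Re w\gg1$ to $\Re w>B_+-\bI-\frac12$. Every smaller half plane contains finitely many poles, which we call resonances.
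\item The map~\eqref{EqMap} is bounded for all real $s\geq1$ and all $k\in\N_0$ if and only if there is no resonance with $\Re w\geq-\alpha_+-1$.
\end{enumerate}
\end{thm}

\begin{thm}[Optimality]\label{ThmOpt}
Let $P$ satisfy {\rm(A1)--(A3)}.
\begin{enumerate}
\item\label{ItDiag} If~\eqref{EqMap} is bounded for $\bI=\aI$, $s=1$, $k=0$, then~\eqref{EqCond} holds and there is no resonance with $\Re w\geq-\alpha_+-1$.
\item\label{ItRate} Suppose $p_0=0$. Let $\alpha_+^*$ be the supremum of those $\alpha_+$ for which $G$ maps all Schwartz functions supported in $\Omega$ into $\dot H^{(1;0),(\alpha_0,2\aI,\alpha_+)}$ for some $\alpha_0,\aI$. If there are resonances in $\Re w>-d_*$, with largest real part $w_*$, then $\alpha_+^*=-1-w_*$. If there are none, then $\alpha_+^*\geq-1+d_*$, with equality when $p_*<\up+\ell$.
\end{enumerate}
\end{thm}

Part~\eqref{ItDiag} and Theorem~\ref{ThmMain} together give the exact range of weights in \cite[Theorem~9.2]{HV}, for $s\geq1$ and every scalar admissible operator. For instance, if $p_1=0$ and $h=-\kappa<0$ on $\scri^+\cap I^0$, the condition at that corner is the hyperbola $(\alpha_0+\frac12-\aI)(-\frac12-\aI)>\kappa$. Part~\eqref{ItRate} shows that one cannot in general reach the first resonance. The remaining restriction, involving $\ell$, is already sharp for scalar wave operators, for which $p_0=p_1=0$ and $d_*=\ell$.

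\begin{cor}[Pointwise decay]\label{CorDecay}
Suppose $P=\Box_g$ satisfies {\rm(A1)--(A3)} and has no resonances in $\Re w>-\ell$; the latter is automatic when $g$ agrees with $g_0$ at $I^+$. Then for Schwartz functions $f$ supported in $\Omega$ and all $\eps>0$,
\[
 |Gf|\lesssim\la t+r\ra^{-\frac{n-1}2}\la t-r\ra^{-\ell+\eps}.
\]
For all $n\geq2$ and $\ell\in(0,\frac12]$, there are such a metric $g$, equal to $g_0$ for large $|t_*|$, and $f\in\CIc$, for which $(Gf)(t,0)$ is not $o(t^{-\frac{n-1}2-\ell})$.
\end{cor}

\begin{rmk}[Scope]
Theorem~\ref{ThmMain} extends to systems which have a triangular structure only at $\pa\scri^+$; see Proposition~\ref{PropSys}. We do not treat the orders $s<1$ which are also allowed in \cite[Theorem~9.2]{HV}. We do not claim that~\eqref{EqCond} is necessary for systems, or for each individual operator when $\bI>\aI$.
\end{rmk}

\subsection{Prior work on decay beyond the threshold}

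For metrics which are smooth on the radial compactification, Baskin--Vasy--Wunsch \cite{BVW} prove full resonance expansions, using Vasy's method \cite{Vasy}. Admissible metrics are typically singular on that compactification. The corresponding continuation of the resolvent on asymptotically hyperbolic spaces is due to Mazzeo--Melrose \cite{MM} and Guillarmou \cite{Gui}; see \cite{Hora} for high energy estimates without evenness.

The mechanism we use to gain decay is the $r^p$-method of Dafermos--Rodnianski \cite{DR}, which was developed on general backgrounds by Moschidis \cite{Mos} and Keir \cite{Keir}. Van de Moortel \cite{VdM} treats small scale-critical lower order terms, assuming integrated local energy decay, and Kadar--Kehrberger \cite{KK} allow long range potentials near spacelike infinity. Luk--Oh \cite{LO} derive late time tails from expansions at $\scri^+$ in odd spatial dimensions.

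The closest work in the edge-b setting is by Hintz \cite{HI,HII}. On spacetimes settling down to Kerr, and for forcing terms with infinite b-regularity, \cite{HII} passes the threshold by splitting off the radiation field. It also handles trapping and bound states, which we do not. To our knowledge, lossless estimates beyond the threshold in the admissible class, and the sharp roles of $p_*$, $B_0$, $B_+$, are new. The pointwise decay on Minkowski space implied by Theorem~\ref{ThmMink} is of course classical.

\subsection{Method of proof and outline of the paper}

The radiation field prevents $\phi=r^mu$ from decaying at $\scri^+$, but $(r\pa_r+p_1)\phi$ does decay. After fixing notation in \S\ref{SSet}, we use this derivative as a multiplier in \S\ref{SEn}. A sharp Hardy inequality along outgoing rays then produces $p_*$, $B_0$, and $B_+$. In \S\ref{SPlus} we control the interior of $I^+$ by a defect measure argument in the manner of Burq \cite{Burq}. This gives Theorem~\ref{ThmMain} for $s=1$, $k=0$. Higher regularity follows in \S\ref{SProof} by interpolation, with the propagation theorem of \cite{HV} used at a single weak weight. Optimality is proved in \S\ref{SOpt}, and Theorem~\ref{ThmMink} in \S\ref{SMink}.

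\section{Geometric and analytic setting}\label{SSet}

\subsection{Coordinates and function spaces}\label{SsCoord}

Let $R>0$ be a smooth function on $\R^{1+n}$ which, outside a compact set, is homogeneous of degree $1$, equals $r$ for $r\geq|t|/2$, and is at most $|t|/2$ for $r\leq|t|/2$. Let $U\colon\R\to\R$ be smooth, with $U'>0$ and $U(\sigma)=\pm e^{|\sigma|}$ for $\pm\sigma\geq1$. Define
\[
 \tau=\log R,\quad t-R=U(\sigma),\quad x^2=\frac{U'(\sigma)}R,\quad \rho_0=\frac1{1+e^{-\sigma}},\quad\rho_+=\frac1{1+e^\sigma}.
\]
Then $R^{-1}\sim\rho_0x^2\rho_+$ and $|\sigma|\leq\tau+C$. For small $x_1>0$, the functions $\tau,\sigma$ and $y\in\mathbb S^{n-1}$ are coordinates in $x<x_1$.

Let the $\Gamma_j$ be finitely many vector fields spanning $T\mathbb S^{n-1}$. In $x<x_1$, the edge-b-vector fields are generated by $\pa_\tau,\pa_\sigma,x\Gamma_j$, and the b-vector fields by $\pa_\tau,\pa_\sigma,\Gamma_j$. In $x>x_1/2$, both are generated by $R\pa_{z^j}$, $z\in\R^{1+n}$. We write $D\phi$ for the collection of $\phi$ and its first edge-b-derivatives, $\cA$ for the functions with bounded b-derivatives of all orders, and $\Diff^j$ for the edge-b-operators of order $j$ with coefficients in $\cA$. Non-integer orders $s$ are defined by interpolation.

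\begin{lemma}[Interpolation]\label{LemInt}
Under complex interpolation of the spaces $\dot H^{(s;k),\alpha}$, $s\geq0$, the orders $s,k,\alpha$ vary affinely, provided the intermediate value of $k$ is an integer.
\end{lemma}
\begin{proof}
Use a partition of unity subordinate to coordinate patches of unit size in $(\tau,\sigma)$. On the $\iota$-th patch, $x$ and the weight are comparable to constants $x_\iota$ and $\omega_\iota$. The norm there is uniformly equivalent to the $L^2$ norm of the Fourier transform times $\omega_\iota^{-1}\la(\xi,\eta,x_\iota\theta)\ra^s\la(\xi,\eta,\theta)\ra^k$. Hence the spaces without support condition are retracts of weighted $L^2$ spaces, by maps independent of the orders. The support condition is imposed by a projection, likewise independent of the orders: subtract the Seeley extension of the restriction to $t<0$. The claim thus follows from the case of weighted $L^2$ spaces \cite[Theorems~5.5.3 and 6.4.2]{BL}.
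\end{proof}

On the cone $\cC=\{t>r\}$ we define $\tau,\sigma,x$ by the same formulas, using the homogeneous part of $R$ and $U=e^\sigma$. The two definitions agree for large $\sigma$. The dilation $z\mapsto e^Tz$ of $\cC$ fixes $x,y$ and adds $T$ to $\tau,\sigma$. We identify $(I^+)^\circ$ with $\{\sigma=0\}\subset\cC$, and functions on it with dilation-invariant functions.

\subsection{The class of operators}\label{SsOp}

We rescale the equation $Pu=f$ to $L\phi=f^\sharp$, where
\[
 \phi=R^mu,\qquad f^\sharp=\half R^{m+1}U'f,\qquad L=\half R^{m+1}U'PR^{-m}.
\]
Our assumptions are the following.

\smallskip\noindent{\bf(A1)} $P$ is admissible for an $(\ell_0,2\ell,\ell_+)$-admissible metric $g$ \cite[Definitions~3.2 and 3.6]{HV}. Thus $L\in\Diff^2$, and its principal symbol is a real, uniformly Lorentzian edge-b-quadratic form conformal to $g^{-1}$. The coefficients of $L$ have limits at $I^0$ and $I^+$, attained up to errors in $\rho_0^{\ell_0}\cA$ and $\rho_+^{\ell_+}\cA$, where $\ell_0,\ell_+>0$. For $x<x_1$,
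\begin{equation}\label{EqL}
 L=\pa_\sigma Q+h+\half x^2\sD+E,\qquad Q=\pa_\tau+p_1(\sigma,y),\qquad E\in x^{2\ell}\Diff^2.
\end{equation}
Here $\sD\geq0$ is the Laplacian of a metric $\slashed g$ on $\mathbb S^{n-1}$, with gradient $\sN$, and $h=\frac14U'p_0-\pa_\sigma p_1$. This $h$ has the same support and boundary values as the one in the introduction.

\smallskip\noindent{\bf(A2)} The covector $\dd t/R$ is timelike on $\overline\Omega\setminus\scri^+$, the covector $\dd(t/r)$ is timelike on $\overline\Omega\cap I^0\setminus\scri^+$, and the scaling vector field is timelike on $I^+\setminus\scri^+$. All three conditions refer to the edge-b-metric and include points at infinity.

\smallskip\noindent{\bf(A3)} Backward null-bicharacteristics over $(I^+)^\circ$ tend to $\scri^+$.

\smallskip
These are the geometric hypotheses of \cite[\S9]{HV}, with `timelike' understood up to the boundary, as in the energy estimates there. By (A2), the speed of propagation is bounded on each slab $0\leq t\leq T$, so forward solutions exist and are unique.

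Conjugating $L$ by the dilation by $e^T$ and letting $T\to\infty$ gives a dilation-invariant operator $L_+$ on $\cC$; the convergence is locally smooth. It has the form~\eqref{EqL}, with $p_1,h$ replaced by their limits $p_1^+,h^+$. We put $\hat L(w)v=e^{-w\sigma}L_+(e^{w\sigma}v)$ for dilation-invariant $v$.

\subsection{Weights and norms}

Fix a density $\mu\sim R^{-n}(U')^{-1}|\dd z|$ which equals $|\dd\tau\,\dd\sigma\,\dd\slashed g|$ for $x<x_1$ and is dilation-invariant for large $\sigma$. Set
\begin{gather*}
 a=-\bI-\half,\qquad b_0=\alpha_0-\bI+\half,\qquad b_+=\bI-\alpha_+-\half,\\
 F=a\tau+b_0\min(\sigma,0)+b_+\max(\sigma,0),\qquad\|\phi\|=\|e^{-F}\phi\|_{L^2(\mu)}.
\end{gather*}
Note that $a+b_+=-\alpha_+-1$. Since $e^F\sim\rho_0^{\alpha_0+1}x^{2\bI+1}\rho_+^{\alpha_++1}$, the norms in~\eqref{EqMap} for $s=1$, $k=0$ are equivalent to $\|f^\sharp\|$ and $\|x^{2(\bI-\aI)}D\phi\|$. If~\eqref{EqCond} holds, we can choose $\nu\leq\bI-\aI$ so that
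\begin{equation}\label{EqW}
 0\leq\nu<\ell,\qquad a+\nu+\up>0,\qquad a+p_*>0,\qquad b_0>B_0,\qquad b_+>B_+.
\end{equation}
We assume~\eqref{EqW} throughout \S\S\ref{SEn}--\ref{SProof}. The space $X$ is defined by the norm
\[
 \|\phi\|_X=\bigl\||\phi|_X\bigr\|,\qquad |\phi|_X^2=x^{4\nu}|D\phi|^2+1_{x<x_1}\bigl(|Q\phi|^2+|x\sN\phi|^2\bigr).
\]
On $\cC$ we use $F=a\tau+b_+\sigma$ and $p_1^+$, and call the resulting space $X_+$. By~\eqref{EqL} and $\nu<\ell$, every function $\omega=\omega(\sigma)$ satisfies
\begin{equation}\label{EqComm}
 |[L,\omega]\phi|\leq C(|\omega'|+|\omega''|)\,|\phi|_X,
\end{equation}
and the same is true for $L_+$. We say that the \emph{forward estimate} holds if
\begin{equation}\label{EqFw}
 \|\phi\|_X\leq C\|L\phi\|\quad\text{for all forward solutions with }L\phi\in\CIc(\{t>0\}).
\end{equation}
By density, \eqref{EqFw} implies~\eqref{EqMap} for $s=1$, $k=0$.

\section{Energy estimates}\label{SEn}

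\subsection{The estimate near $\scri^+$}

We need one integration by parts identity. In it, $\la\cdot,\cdot\ra$ is the inner product of $L^2(e^{-2\tilde F}\mu)$, where $\tilde F$ has bounded first edge-b-derivatives.

\begin{lemma}[Cubic terms]\label{LemCubic}
Let $Z_1,Z_2,Z_3\in\Diff^1$ have real leading parts, and let $e\in x^\kappa\cA$ be real. For $\phi\in\CIc$, and summing over the permutations $(i,j,l)$ of $(1,2,3)$,
\[
 |\Re\la eZ_1Z_2\phi,Z_3\phi\ra|\leq C\sum\Bigl(\bigl\la x^\kappa|Z_i\phi|,|Z_j\phi|\bigr\ra+\bigl\la x^\kappa|[Z_i,Z_j]\phi|,|Z_l\phi|\bigr\ra\Bigr).
\]
\end{lemma}
\begin{proof}
Modulo the right hand side, $\Re\la eZ_iZ_j\phi,Z_l\phi\ra$ is symmetric in $(i,j)$. Integration by parts in $Z_i$ shows that it is antisymmetric in $(j,l)$. These two symmetries force it to vanish.
\end{proof}

\begin{prop}[Two-weight estimate near $\scri^+$]\label{PropLoc}
For each $N\geq1$ there are $x_0>0$ and $C$ so that all $\phi\in H^1_\loc$ with $\|R^{-N}D\phi\|<\infty$ satisfy
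\begin{equation}\label{EqLoc}
 \|\phi\|_X\leq C\bigl(\|L\phi\|+\|1_{x\geq x_0}D\phi\|\bigr).
\end{equation}
The same holds for $L_+$ if $\sigma$ is bounded on $\supp\phi$.
\end{prop}

For $\phi\in X$ one can take $N=1$.

\begin{proof}
\pfstep{Choice of weight.} The function $(|h|-\Re h)/(2(a+\Re p_1))$, extended by $0$ outside $\supp h$, is continuous on $\scri^+$. Let $B(\sigma)$ be its maximum over $y$. It tends to $B_0$ and $B_+$ as $\sigma\to-\infty$ and $+\infty$. Choose $c>0$ and a smooth function $b(\sigma)\geq B(\sigma)+c$ which equals $b_0$ for $\sigma\ll0$ and $b_+$ for $\sigma\gg0$. (For $L_+$ take $b=b_+$.) For $\eps>0$ put
\[
 \tilde F=a\tau+N\log(1+\eps e^\tau)+\int_0^\sigma b.
\]
Then $\tilde F_\tau\geq a$, and $\tilde F$ has uniformly bounded first derivatives. In the rest of the proof, all norms use $\tilde F$ in place of $F$.

It suffices to prove $\|\phi\|_X\leq C\|L\phi\|$ for $\phi\in\CIc(\{x<2x_0\})$, uniformly in $\eps$. Indeed, for fixed $\eps$, cutoffs $\chi(\tau/T)$ and Friedrichs' lemma extend this estimate to all $\phi$ supported in $x<2x_0$ with $\|D\phi\|+\|L\phi\|<\infty$. Apply it to the given function times a cutoff which is $1$ for $x\leq x_0$, and let $\eps\searrow0$.

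\pfstep{Hardy inequalities.} On each line of constant $(\sigma,y)$ we have
\[
 \Re\la Q\phi,x^{4\nu}\phi\ra=\la(\tilde F_\tau+\nu+\Re p_1)\phi,x^{4\nu}\phi\ra.
\]
By~\eqref{EqW}, this gives $\|x^{2\nu}\phi\|\leq C\|Q\phi\|$. On a line with $(\sigma,y)\in\supp h$, the same identity with $\nu=0$ gives $\Re\la Q\phi,\phi\ra\geq A\|\phi\|^2$, where $A=a+\Re p_1\geq a+p_*>0$. Equivalently, $\psi=Q\phi-2A\phi$ satisfies $\|\psi\|\leq\|Q\phi\|$. Since $h$ is constant on the line and $\phi=(Q\phi-\psi)/(2A)$, we get
\begin{equation}\label{EqHardy}
 \|h\phi\|\leq C\|Q\phi\|,\qquad\Re\la h\phi,Q\phi\ra\geq-\frac{|h|-\Re h}{2A}\|Q\phi\|^2.
\end{equation}

\pfstep{The outgoing multiplier.} Write $\equiv$ for equality up to $O(x_0^{2(\ell-\nu)}\|\phi\|_X^2)$, and note that $\|x^{2\ell}D\phi\|\leq Cx_0^{2(\ell-\nu)}\|\phi\|_X$. Call $Q$ and the $x\Gamma_j$ \emph{good}. Let $e\in x^{2\ell}\cA$ be the coefficient of $\pa_\sigma^2$ in $E$, and set $Z=Q+e\pa_\sigma$. Then
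\[
 L=\pa_\sigma Z+h+\half x^2\sD+E'.
\]
Modulo $x^{2\ell}\Diff^1$, the operator $E'$ is a sum of terms $e'Z_1Z_2$, with $e'\in x^{2\ell}\cA$ real, $Z_1\in\{\pa_\sigma,Q,x\Gamma_j\}$, and $Z_2$ good. We pair $L\phi$ with $Z\phi$. Integration by parts and~\eqref{EqHardy} give
\begin{align*}
 \Re\la\pa_\sigma Z\phi,Z\phi\ra&=\la bZ\phi,Z\phi\ra\equiv\la bQ\phi,Q\phi\ra,\\
 \Re\la h\phi,Z\phi\ra&\equiv\Re\la h\phi,Q\phi\ra\geq-\la BQ\phi,Q\phi\ra,\\
 \Re\la x^2\sD\phi,Z\phi\ra&\equiv\la(\tilde F_\tau+\half+\Re p_1)x\sN\phi,x\sN\phi\ra.
\end{align*}
In the last line we discarded the terms containing $\sN p_1$ or $e$. Each of them is bounded by $C\|x\sN\phi\|\,\|x^{2\ell}D\phi\|$, because $2\ell\leq1$. The coefficient in that line is at least $a+\nu+\up>0$.

Next, $\Re\la E'\phi,Z\phi\ra\equiv0$. To see this, apply Lemma~\ref{LemCubic} to $\la e'Z_1Z_2\phi,Q\phi\ra$. Since $[x\Gamma_j,Q]=\frac12x\Gamma_j+x(\Gamma_jp_1)$, each resulting product has one factor of norm $O(\|\phi\|_X)$, and the other is $O(x^{2\ell}|D\phi|)$. The same lemma bounds $\Re\la e'Z_1Z_2\phi,e\pa_\sigma\phi\ra$ by $C\|x^{2\ell}D\phi\|^2$. Altogether,
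\begin{equation}\label{EqGood}
 \|Q\phi\|^2+\|x\sN\phi\|^2+\|x^{2\nu}\phi\|^2\leq C\bigl(\|L\phi\|\,\|\phi\|_X+x_0^{2(\ell-\nu)}\|\phi\|_X^2\bigr).
\end{equation}

\pfstep{The incoming multiplier.} Now write $L=Q\pa_\sigma+(h+\pa_\sigma p_1)+\frac12x^2\sD+E$ and pair with $x^{4\nu}\pa_\sigma\phi$. The real part of the first term is at least $(a+\nu+\up)\|x^{2\nu}\pa_\sigma\phi\|^2$. The second term is $O(\|x^{2\nu}\phi\|\,\|x^{2\nu}\pa_\sigma\phi\|)$. The real part of the third is $O(\|x\sN\phi\|^2)$, and that of the fourth is $\equiv0$ by Lemma~\ref{LemCubic}. Hence $\|x^{2\nu}\pa_\sigma\phi\|^2$, and with it $\|\phi\|_X^2$, is bounded by a multiple of the right hand side of~\eqref{EqGood}. For small $x_0$, the last term there can be absorbed.
\end{proof}

\subsection{Finite time and polynomial bounds}

\begin{lemma}[Rough estimates]\label{LemRough}\leavevmode
\begin{enumerate}
\item\label{ItFinite} For all $x_0>0$ and $T$, functions $\phi\in H^1_\loc$ supported in $\Omega$ satisfy $\|1_{\{x\geq x_0,\,\sigma\leq T\}}D\phi\|\leq C\|L\phi\|$.
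\item\label{ItLarge} There is $N$ so that forward solutions with $L\phi\in\CIc$ satisfy $\|R^{-N}D\phi\|<\infty$. For fixed $a,\nu,b_0$, the forward estimate holds for all sufficiently large $b_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\Omega$, the set in~\eqref{ItFinite} is covered by a compact set and a region $\{t\leq cr,\ r\gg1\}$ with $c<1$. On these we use the standard energy estimates with time functions $t$ and $t/r$, as in step~(1) of the proof of \cite[Theorem~9.2]{HV}.

For~\eqref{ItLarge}, let $F_0=C_0\log t+\sigma$. If $C_0\geq2$ and $t_0$ are large, then $\dd F_0$ is a bounded and uniformly timelike edge-b-covector on $\{t\geq\max(r/2,t_0)\}$. For small $x$, this is because $\dd\log t+\dd\sigma$ is close to $\dd\tau+\dd\sigma$ and lies in the same cone as $\dd\log t$. Elsewhere it follows from (A2).

Cut $\phi$ off to this region; part~\eqref{ItFinite} controls the commutator and the remainder. Apply the energy identity on $\{t\leq T\}$, with multiplier $e^{-2\Lambda F_0}$ times a uniformly timelike edge-b-vector field. The flux through $t=T$ has a good sign. Letting $T\to\infty$ gives, for the cut off function and all large $\Lambda$,
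\[
 \|e^{-\Lambda F_0}D\phi\|_{L^2(\mu)}\leq C\|e^{-\Lambda F_0}L\phi\|_{L^2(\mu)}.
\]
This proves the polynomial bound. For large $b_+$, take $\Lambda=(a+b_+)/(C_0+1)$. Then $\Lambda F_0-F$ is bounded from below on the region, and it is bounded where $x\geq x_0$ and $\sigma\geq0$. Thus $\|1_{x\geq x_0}D\phi\|\leq C\|L\phi\|$, and Proposition~\ref{PropLoc} gives~\eqref{EqFw}.
\end{proof}

\section{Analysis at future timelike infinity}\label{SPlus}

\subsection{Compactness}

Let $\xi,\eta,\theta$ be dual to $\tau,\sigma,y$, and let $-p$ be the principal symbol of $L_+$. Thus $p=\xi\eta-\frac12x^2|\theta|^2$ up to terms of relative size $x^{2\ell}$. The momentum $\mathsf e$ of the scaling vector field equals $\xi+\eta$ for small $x$. It is conserved by $H_p$, and by (A2) it does not vanish on null covectors. We work on $\Sigma=\{p=0,\ \mathsf e=1\}$, where the flow $\Phi_\sft$ of $H_p$ is complete and future directed. The component $\mathsf e=-1$ is treated in the same way, using $-H_p$.

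\begin{lemma}[Incoming rays]\label{LemFlow}
For each small $\delta>0$ there is $x_\delta>0$, with $x_\delta^{2\ell}\leq\delta$, so that $\cU_\delta=\Sigma\cap\{x<x_\delta,\ |\eta|<\delta\}$ is invariant under the backward flow, and every backward trajectory enters it.
\end{lemma}
\begin{proof}
On $\Sigma\cap\{x<x_1\}$, and up to errors $O(x^{2\ell})$, we have $0\leq\eta\leq1$ and
\begin{equation}\label{EqFlow}
 \dot\tau=\eta,\qquad\dot\sigma=1-\eta,\qquad\dot\eta=\eta(1-\eta),\qquad(\log x^2)^{\textstyle\cdot}=1-2\eta.
\end{equation}
This gives the invariance when $x_\delta^{2\ell}\ll\delta$. Along a backward trajectory, $x\to0$ by (A3). By the last equation, $\eta\leq\frac34$ at arbitrarily early times. The third equation then forces $\eta\to0$.
\end{proof}

Fix $0<\eps<b_+$. We write $\|\phi\|_T=\|e^{-\eps|\sigma-T|}\phi\|$ and $\|\phi\|_{X,T}=\||\phi|_X\|_T$, so that $\int_\R\|\phi\|_T^2\,\dd T=\eps^{-1}\|\phi\|^2$.

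\begin{lemma}[No loss of compactness]\label{LemCpt}
Let $L_j$ be operators with real principal symbols which converge to $L_+$ locally smoothly on $\cC$. Suppose that $\phi_j\to0$ weakly in $H^1_\loc$, that $L_j\phi_j\to0$ in $L^2_\loc$, and that $\limsup_j\|1_K\pa_\tau\phi_j\|_0\leq C$ for all compact $K\subset\{x<x_1\}$, with $C$ independent of $K$. Then $\phi_j\to0$ in $H^1_\loc$.
\end{lemma}
\begin{proof}
Along a subsequence there is a defect measure $\fm\geq0$ \cite{Ger}: for compactly supported classical $A\in\Psi^2$, the pairing $\la A\phi_j,\phi_j\ra_{L^2(\mu)}$ tends to the integral of the principal symbol of $A$ against $\fm$. We must show that $\fm=0$. Since $L_j\phi_j\to0$, the measure is supported in $p=0$, and we consider its part on $\Sigma$. By hypothesis,
\begin{equation}\label{EqMass}
 \int_{x<x_1}\xi^2e^{-2F-2\eps|\sigma|}\,\dd\fm<\infty.
\end{equation}

For compactly supported $A\in\Psi^1$ we have $\la(AL_j-L_j^*A)\phi_j,\phi_j\ra\to0$. By~\eqref{EqL}, the principal symbol of $L_+-L_+^*$ is $O(|\eta|+x^{2\ell})$ on $\Sigma\cap\{x<x_1\}$. Hence there is a smooth dilation-invariant function $\kappa\geq0$, of this size for small $x$, with
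\[
 \int(H_pq+\kappa q)\,\dd\fm\geq0,\qquad0\leq q\in\CIc(\Sigma).
\]
The function $q_\sft=(q\circ\Phi_\sft)\exp(\int_0^\sft\kappa\circ\Phi_{\sft'}\,\dd\sft')$ solves $\pa_\sft q_\sft=(H_p+\kappa)q_\sft$. Therefore $\int q\,\dd\fm\leq\int q_\sft\,\dd\fm$ for $\sft\geq0$.

By Lemma~\ref{LemFlow} and compactness, $\supp q_\sft\subset\cU_\delta$ for all large $\sft$. By~\eqref{EqFlow}, we then have $q_\sft\lesssim e^{C\delta\sft}$, while on $\supp q_\sft$
\[
 \xi\geq\half,\qquad F+\eps|\sigma|\leq-(b_+-\eps-C\delta)\sft+O(1).
\]
Here $C$ does not depend on $\delta$. For small $\delta$, the bound~\eqref{EqMass} implies $\int q_\sft\,\dd\fm\to0$. Thus $\fm=0$.
\end{proof}

\subsection{The normal operator}

For $v$ on $(I^+)^\circ$, let $\|v\|$ and $\|v\|_w$ be the $L^2$ norms over $\{\sigma=0\}$ of $e^{-F}v$ and $e^{-F}|e^{w\sigma}v|_X$. They define spaces $\hat Y$ and $\hat X$. The norms $\|\cdot\|_w$ are all equivalent, and $\|v\|_w\gtrsim|w|\,\|x^{2\nu}v\|$. By~\eqref{EqComm},
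\begin{equation}\label{EqLip}
 \|(\hat L(w)-\hat L(w'))v\|\leq C|w-w'|\,\|v\|_w,\qquad|w-w'|\leq1.
\end{equation}
Hence $\cD=\{v\in\hat X\colon\hat L(w)v\in\hat Y\}$ does not depend on $w$, and $\hat L(w)\colon\cD\to\hat Y$ is holomorphic.

\begin{prop}[Resonances]\label{PropRes}\leavevmode
\begin{enumerate}
\item\label{ItMero} On $\Re w>a+B_+$, the operator $\hat L(w)\colon\cD\to\hat Y$ is Fredholm of index $0$. Its inverse is meromorphic, with finitely many poles in each smaller half plane. The action of the inverse on $\CIc$ does not depend on $a,\nu$.
\item\label{ItNec} If the forward estimate holds, there are no poles in $\Re w\geq a+b_+$.
\item\label{ItLiou} If there is no pole on $\Re w=a+b_+$ and $\eps$ is small, then $L_+\phi=0$ and $\|\phi\|_{X,0}<\infty$ imply $\phi=0$.
\end{enumerate}
\end{prop}
\begin{proof}
\pfstep{A semi-Fredholm estimate.} Let $K_T=\{x\geq x_0,\ |\sigma-T|\leq1\}$, with $x_0$ from Proposition~\ref{PropLoc}. For each $\delta>0$ there is $C_\delta$ with
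\[
 \|1_{K_T}D\phi\|\leq\delta\|\phi\|_{X,T}+C_\delta\bigl(\|L_+\phi\|_T+\|x\phi\|_T\bigr).
\]
By invariance it suffices to take $T=0$. If the claim failed, there would be $\phi_j$ with $\|1_{K_0}D\phi_j\|=1$, $\|\phi_j\|_{X,0}\leq\delta^{-1}$, and $\|L_+\phi_j\|_0+\|x\phi_j\|_0\to0$. This contradicts Lemma~\ref{LemCpt}.

Square the inequality, integrate in $T$, and insert the result into~\eqref{EqLoc}. For small $\delta$ we obtain $\|\phi\|_X\leq C(\|L_+\phi\|+\|x\phi\|)$ whenever $\phi\in X_+$ has bounded $\sigma$-support. Take $\phi=\chi(\sigma/T)e^{w\sigma}v$ with $\chi\in\CIc$ and $v\in\cD$, divide by $T^{1/2}$, and let $T\to\infty$, using~\eqref{EqComm}. This gives
\begin{equation}\label{EqSemi}
 \|v\|_w\leq C\bigl(\|\hat L(w)v\|+\|xv\|\bigr),\qquad\Re w=a+b_+.
\end{equation}
By~\eqref{EqLip}, the constant is uniform for $b_+$ in compact subsets of $(B_+,\infty)$. As $2\nu<1$, multiplication by $x$ is a compact map $\hat X\to\hat Y$. So $\hat L(w)$ has closed range and finite-dimensional kernel. For large $|\Im w|$, the last term in~\eqref{EqSemi} can be absorbed, and $\hat L(w)$ is injective.

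\pfstep{Solving the model problem.} Suppose the forward estimate holds for $b_+$, and take $b'>b_+$ so large that it also holds for $b'$. Let $f=\chi(\sigma)v$, where $\chi\in\CIc(\R)$ and $v\in\CIc((I^+)^\circ)$. Solve $L\phi_T=f(e^{-T}\cdot)$ forward. Both sides of~\eqref{EqFw} scale by the same factor under dilation. Hence a subsequence of $\phi_T(e^T\cdot)$ converges weakly in $H^1_\loc(\cC)$ to a solution of $L_+\phi=f$ which lies in $X_+$ for both $b_+$ and $b'$.

Its Laplace transform $\hat\phi(w)=\int e^{-w\sigma}\phi\,\dd\sigma$, taken along dilation orbits, is holomorphic with values in $\hat X$ for $a+b_+<\Re w<a+b'$. It is uniformly square integrable on the vertical lines in this strip, and
\begin{equation}\label{EqLap}
 \hat L(w)\hat\phi(w)=\hat\chi(w)v.
\end{equation}
Since $\chi$ and $v$ are arbitrary, $\hat L(w)$ has dense range in the strip, and is thus surjective there.

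By Lemma~\ref{LemRough}, this applies for large $b_+$. So $\hat L(w)$ is invertible at some point. The constancy of the index and the analytic Fredholm theorem now give the meromorphic inverse. By~\eqref{EqLap}, it has no poles in the open strip. A pole on the line $\Re w=a+b_+$ would violate the uniform $L^2$ bound. As $b'$ is arbitrarily large, this proves~\eqref{ItNec}.

In particular, there are no poles for large $\Re w$. With the injectivity for large $|\Im w|$, this gives the finiteness in~\eqref{ItMero}. The functions $\phi_T$ do not depend on $a,\nu$. Hence neither does $\hat L(w)^{-1}v$ for large $\Re w$, nor does its continuation.

\pfstep{Part~\eqref{ItLiou}.} On a line without poles, \eqref{EqSemi} holds without its last term, uniformly in $w$. By Plancherel's theorem, $\|\phi\|_X\leq C\|L_+\phi\|$ for all $\phi\in X_+$. Apply this to $e^{-\eps\la\sigma\ra}\phi$. By~\eqref{EqComm}, the right hand side is at most $C'\eps\|e^{-\eps\la\sigma\ra}\phi\|_X$.
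\end{proof}

\begin{prop}[A priori estimate]\label{PropApr}
If there is no resonance on $\Re w=a+b_+$, then $\|\phi\|_X\leq C\|L\phi\|$ for all $\phi\in X$ supported in $\Omega$.
\end{prop}
\begin{proof}
Fix $\eps$ as in Proposition~\ref{PropRes}\eqref{ItLiou}. We claim that for each $\delta>0$ there are $C_\delta,T_\delta$ with
\[
 \|1_{K_T}D\phi\|\leq\delta\|\phi\|_{X,T}+C_\delta\|L\phi\|_T,\qquad T\geq T_\delta.
\]
Otherwise, take counterexamples with $T_j\to\infty$ and constants tending to infinity, dilate them back by $e^{T_j}$, and normalize. We obtain $\phi_j$ with $\|1_{K_0}D\phi_j\|=1$. They are bounded in $H^1_\loc(\cC)$, and $L_j\phi_j\to0$ in $L^2_\loc$, where the $L_j$ are dilates of $L$. Moreover, $\limsup_j\|1_K|\phi_j|_X\|_0\leq\delta^{-1}$ for every compact $K\subset\cC$.

Any weak limit solves $L_+\phi=0$ and has $\|\phi\|_{X,0}<\infty$, so it vanishes. Lemma~\ref{LemCpt} then gives $\phi_j\to0$ in $H^1_\loc$, a contradiction.

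Square the claim and integrate over $T\geq T_\delta$. With Lemma~\ref{LemRough}\eqref{ItFinite}, this gives $\|1_{x\geq x_0}D\phi\|\leq C\delta\|\phi\|_X+C'_\delta\|L\phi\|$. Insert this into~\eqref{EqLoc} and take $\delta$ small.
\end{proof}

\section{Solvability, regularity, and decay}\label{SProof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The first part is Proposition~\ref{PropRes}\eqref{ItMero}. Suppose~\eqref{EqMap} is bounded for $s=1$, $k=0$. Then $\|1_{x\geq x_0}D\phi\|\leq C\|L\phi\|$ for forward solutions. Lemma~\ref{LemRough}\eqref{ItLarge} and Proposition~\ref{PropLoc} give the forward estimate, and Proposition~\ref{PropRes}\eqref{ItNec} excludes resonances in $\Re w\geq a+b_+$. From now on we assume, conversely, that there are none.

\pfstep{The case $s=1$, $k=0$.} Write $X_b$ for the space $X$ with $b$ in place of $b_+$. Let $\phi$ be a forward solution with $L\phi\in\CIc$. By Lemma~\ref{LemRough}, the number $b=\inf\{b'\geq b_+\colon\phi\in X_{b'}\}$ is finite. Proposition~\ref{PropApr} applies at $b$. By~\eqref{EqComm}, there is $\eps_0>0$ so that, in the norms for $b$,
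\[
 \|\omega\phi\|_X\leq C\|\omega L\phi\|\qquad\text{if }\ \omega\phi\in X_b,\quad|\omega'|+|\omega''|\leq\eps_0\omega.
\]
Fix a small $\eps>0$. Take $\omega$ constant for $\sigma\leq0$, equal to $e^{\eps\sigma}$ for $1\leq\sigma\leq T$, and a multiple of $e^{-\eps\sigma}$ for $\sigma\geq T+1$. Then $\omega\phi\in X_b$, because $\phi\in X_{b+\eps}$. Letting $T\to\infty$ shows $\phi\in X_{b-\eps}$. Hence $b=b_+$ and $\phi\in X$. Proposition~\ref{PropApr} now gives~\eqref{EqFw}.

\pfstep{All orders at one weak weight.} Fix weights $\gamma=(\gamma_0,2\gamma_{\!\scri},\gamma_+)$ which correspond to $a>-\up$, $\nu=0$, and large $b_0,b_+$. The forward estimate holds at $\gamma$. Let $s>1$, and let $f$ have $s-1$ edge-b-derivatives at weight $\gamma+(2,2,2)$. Then $u=Gf\in\dot H^{(1;0),\gamma}$. We denote by WF its edge-b wave front set of orders $s,\gamma$.

We use \cite[Theorem~4.5]{HV} with $s_0=1$. It applies to all admissible operators, provided $\gamma_++\frac12<\gamma_{\!\scri}<\min(\gamma_0+\frac12,-\frac12+\up)$, and it makes two assertions. First, if WF is empty over $(I^0)^\circ$, then over $\scri^+$ it is contained in the outgoing radial set, on which $\xi=0$. Second, if in addition WF is empty near that set away from $\scri^+$, then it is empty over $\scri^+$.

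Now WF is empty over $\R^{1+n}$ and over $(I^0)^\circ$, by (A2) and propagation of regularity from $t<0$. Over $(I^+)^\circ$, backward null-bicharacteristics tend to $\{x=\eta=0,\ \xi=\pm1\}$ by Lemma~\ref{LemFlow}. By the first assertion, this set does not meet WF, so WF is empty over $(I^+)^\circ$ as well. The second assertion gives $u\in\dot H^{(s;0),\gamma}$.

For b-regularity we argue as in \cite[Corollary~6.6]{HV}. If $V=\chi(x)\Gamma_j$, then $[L,V]\in\Diff^2$. Apply the case of $k$ b-derivatives to $\phi$ at order $s+1$, and then to $LV\phi=VL\phi+[L,V]\phi$ at order $s$. This gives the case $k+1$. By the closed graph theorem, \eqref{EqMap} is bounded at the weight $\gamma$ for all $s\geq1$ and all $k$.

\pfstep{All orders at the given weights.} Let $\alpha=(\alpha_0,2\aI,\alpha_+)$ and $\beta=(\alpha_0,2\bI,\alpha_+)$. For $N\in\N$ put
\[
 \alpha^N=\frac{N\alpha-\gamma}{N-1},\qquad\beta^N=\frac{N\beta-\gamma}{N-1}.
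\]
These weights agree at $I^0$ and $I^+$, satisfy $\aI^N\leq\bI^N$, and converge to $\alpha,\beta$. All other hypotheses are open conditions. So for large $N$, the map~\eqref{EqMap} is bounded at $(\alpha^N,\beta^N)$ with orders $(1;0)$. It is also bounded at $(\gamma,\gamma)$ with orders $(1+N(s-1);Nk)$. Interpolation with parameter $1/N$ (Lemma~\ref{LemInt}) gives~\eqref{EqMap} at $(\alpha,\beta)$ with orders $(s;k)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Corollary~\ref{CorDecay}]
By \cite[Example~3.10]{HV}, we have $p_0=p_1=0$ and hence $Q=\pa_\tau$. Take $a=-\ell+\eps$, $b_+=\eps$, and $b_0$ large. Then $\|\phi\|_X<\infty$, and all b-derivatives of $\phi$ lie in $x^{-2\nu}e^FL^2(\mu)$. By interpolation and Sobolev embedding,
\[
 |\pa_\tau\phi|\lesssim x^{-\eps}e^F\lesssim x^{2\ell-3\eps}\la t_*\ra^{-\ell+2\eps}\quad\text{for }x<x_1/2,
\]
while $|\phi|\lesssim\la t_*\ra^{-\ell+2\eps}$ for $x\geq x_1/2$. Integration in $\tau$ gives the bound.

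If $g$ agrees with $g_0$ at $I^+$, then $\Box_g$ and $\Box_{g_0}$ have the same model $L_+$. The latter operator satisfies (A1)--(A3) with $\ell=\frac12$ \cite[Example~9.1]{HV}. Theorem~\ref{ThmMink}, whose proof is independent, covers all $\alpha_+<-\frac12$. By Theorem~\ref{ThmMain}, there are thus no resonances in $\Re w>-\frac12$.
\end{proof}

For systems, we define $\up$ and $p_*$ using the real parts of the eigenvalues of $p_1$. The following result covers the special admissible systems of \cite[Definition~6.2]{HV}, and it assumes no structure in the interior of $\scri^+$.

\begin{prop}[Systems]\label{PropSys}
Let $P$ act on $\C^d$-valued functions, have scalar principal symbol, and satisfy {\rm(A1)--(A3)}. Suppose that at each point of $\pa\scri^+$ there is a basis in which $p_1$ is lower triangular and $h$ is strictly lower triangular. Then Theorem~\ref{ThmMain} holds with $B_0=B_+=0$.
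\end{prop}
\begin{proof}
There is $c>0$ so that for every $\delta>0$ some smooth Hermitian metric $H$ on $\scri^+\times\C^d$ satisfies
\[
 \Re(a+\nu+p_1)\geq c\ \text{ on }\scri^+,\qquad\Re(a+p_1)\geq c\ \text{ on }\supp h,\qquad|h|\leq\delta\ \text{ on }\pa\scri^+.
\]
Near any point, this is achieved by rescaling a triangularizing basis. The three conditions are convex in $H$, so the local choices can be glued.

Use $H$ in the proof of Proposition~\ref{PropLoc}. The Hardy inequality gives $\Re\la h\phi,Q\phi\ra\geq-c^{-1}|h|\,\|Q\phi\|^2$ on each line. Differentiating $H$ in $\sigma$ adds a term of size $C_He^{-|\sigma|}|Q\phi|^2$. Both terms are dominated by a suitable $b(\sigma)$ if $\delta<c\min(b_0,b_+)$. Differentiating $H$ in $y$ produces an extra factor of $x$, and thus negligible terms. For the incoming multiplier, the new terms are of the types already estimated.

In Lemma~\ref{LemCpt}, take for $\fm$ the trace of the matrix-valued defect measure. It satisfies the same transport inequality. The other arguments do not use that $P$ is scalar.
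\end{proof}

\section{Optimality}\label{SOpt}

\subsection{Equal weights at $\scri^+$}

\begin{proof}[Proof of Theorem~\ref{ThmOpt}\eqref{ItDiag}]
In view of Theorem~\ref{ThmMain}, we need only show that $(a,b_0,b_+)$ lies in the open set $\mathcal W=\{a+\up>0,\ b_0>B_0,\ b_+>B_+\}$. The estimate $\|D\phi\|\leq C\|L\phi\|$ for forward solutions holds at some point of $\mathcal W$, by Lemma~\ref{LemRough}. If it also held outside $\mathcal W$, then by interpolation it would hold at a point of $\pa\mathcal W$. We rule this out with test functions $\phi\in\CIc(\{t>0\})$. Let $0\neq\chi\in\CIc(\R)$ and $\eps>0$.

Suppose first that $a+\up=0$. Pick $\chi_1(\sigma,y)\in\CIc$ and $\lambda\in\R$ so that $|a+i\lambda+p_1|<\eps$ on $\supp\chi_1$. Put
\[
 \phi=e^{(a+i\lambda)\tau+iN\sigma}\chi_1(\sigma,y)\,\chi\bigl(\eps(\tau-T)\bigr).
\]
Take first $N$ and then $T$ large. Since $x\to0$ on $\supp\phi$, we get $\|L\phi\|\leq C\eps\|\pa_\sigma\phi\|$, with $C$ independent of $\eps$.

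Otherwise, $a+\up>0$ and $b_\bullet=B_\bullet$ for $\bullet=0$ or $\bullet=+$. For $A>0$, the infimum of $\Re(h/\zeta)$ over $\Re\zeta=A$ is $-(|h|-\Re h)/(2A)$. So there are a point $y_0\in\scri^+\cap I^\bullet$ and $\zeta,\eta\in\C$ with
\[
 \Re\zeta=a+\Re p_1(y_0),\qquad\Re\eta=b_\bullet,\qquad|\zeta\eta+h(y_0)|<\eps|\zeta|.
\]
Put
\[
 \phi=e^{(\zeta-p_1(y_0))\tau+\eta\sigma}\chi_1(y)\,\chi\Bigl(\frac{\sigma-S}N\Bigr)\chi\Bigl(\frac{\tau-T}N\Bigr).
\]
Choose $\chi_1$ with support close to $y_0$ and $N$ large. Then take $|S|$ large, with the sign corresponding to $I^\bullet$, and finally $T$ large. We get $\|L\phi\|\leq2\eps|\zeta|\,\|\phi\|\leq4\eps\|Q\phi\|$. In both cases the estimate fails as $\eps\searrow0$.
\end{proof}

\subsection{The decay rate}

\begin{proof}[Proof of Theorem~\ref{ThmOpt}\eqref{ItRate}]
The lower bounds on $\alpha_+^*$ follow from Theorem~\ref{ThmMain}, with $a$ close to $-d_*$ and $b_0$ large.

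\pfstep{Resonances.} Suppose $\alpha_+^*>-1-w_*$. Choose weights satisfying~\eqref{EqW} so that $-1-\alpha_+^*<a+b_+<w_*$, with no resonance on $\Re w=a+b_+$. Forward solutions with $L\phi\in\CIc$ then have $\|1_{x\geq x_0}D\phi\|<\infty$. By Proposition~\ref{PropLoc}, they lie in $X$. Proposition~\ref{PropApr} gives the forward estimate, contradicting Proposition~\ref{PropRes}\eqref{ItNec}.

\pfstep{The bound $p_*$: an approximate adjoint solution.} Now suppose that there are no resonances, that $p_*<\up+\ell$, and that $\alpha_+^*>-1+p_*$. Since $p_0=0$, we have $h=-\pa_\sigma p_1$ and $L=Q\pa_\sigma+\frac12x^2\sD+E$. If $p_1(\sigma,y)\neq p_1^+(y)$, then the value $p_1(\sigma,y)$ is also attained at a point of $\supp h$. Hence $\Re p_1\geq p_*$ on $\supp(p_1-p_1^+)$.

Let $0\leq\Psi\in\CIc((-1,1))$ be nonzero, with support so small that $\int e^{-p_1\varsigma}\Psi(\varsigma)\,\dd\varsigma\neq0$ for all values of $p_1$. Let $\chi$ be a cutoff to $x<x_1$ which is $1$ near $x=0$. For large $T$ define
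\[
 \psi_1=(p_1^+-p_1)\int_0^\infty e^{-p_1\varsigma}\Psi(\tau+\varsigma-T)\,\dd\varsigma,\qquad\psi=\chi(x)\bigl(\Psi(\tau-T)+\psi_1\bigr).
\]
The function $(-\pa_\tau+p_1)(\Psi(\tau-T)+\psi_1)=(-\pa_\tau+p_1^+)\Psi(\tau-T)$ does not depend on $\sigma$. So $\Psi(\tau-T)+\psi_1$ is annihilated by the transpose of $Q\pa_\sigma$. Thus $\psi\in\CIc$ satisfies
\begin{equation}\label{EqAdj}
 |L^t\psi|\lesssim x^{2\ell}\Bigl(1_{|\tau-T|\leq1}+T^2\rho_+^{\ell_+}e^{-p_*(T-\tau)}1_{\tau\leq T+1}\Bigr).
\end{equation}

\pfstep{The bound $p_*$: pairing with a forward solution.} Let $S\leq T/2$. Let $f$ be supported where $|\tau-S|\leq1$ and $(\sigma,y)$ lies in a fixed compact set, with $j$-th b-derivatives of size $O(T^j)$. The forward solution of $L\phi=f$ is supported in $\tau\geq S-C$. Our hypothesis and the closed graph theorem provide $c>0$ and a large $N$ with
\begin{equation}\label{EqHyp}
 \|x^N\rho_0^Ne^{(p_*+c)\tau}\phi\|_{L^2(\mu)}\lesssim T^Ne^{NS}.
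\end{equation}
Fix $\nu\in(p_*-\up,\ell)$. The forward estimate with $a=-p_*+\eps$, $b_+=\eps$, $b_0=1$ gives
\begin{equation}\label{EqKnown}
 \|1_{\tau\leq T+1}\,x^{2\nu}\rho_0^{-1}e^{p_*\tau}\phi\|_{L^2(\mu)}\lesssim e^{p_*S+2\eps T}.
\end{equation}
Put $c_1=\min(\ell-\nu,\ell_+)$, $c_2=c/(4N)$, and $S=cT/(4N+4|p_*|)$. We estimate $\int f\psi\,\dd\mu=\int\phi\,L^t\psi\,\dd\mu$ using~\eqref{EqAdj} and Cauchy--Schwarz. Up to powers of $T$, the contributions are $e^{-p_*(T-S)}$ times the following factors.
\begin{itemize}
\item The second term of~\eqref{EqAdj} gives $e^{2\eps T-c_1S}$, by~\eqref{EqKnown} and $x^{2(\ell-\nu)}\rho_0\rho_+^{\ell_+}\lesssim e^{-c_1\tau}$.
\item The first term, on the set $x^2\rho_0\leq e^{-c_2T}$, gives $e^{2\eps T-c_1c_2T}$, by~\eqref{EqKnown}.
\item The first term, on the complement of that set, gives $e^{-cT/2}$, by~\eqref{EqHyp}.
\end{itemize}
For small $\eps$, we conclude that $|\int f\psi\,\dd\mu|\lesssim e^{-p_*(T-S)-c_3T}$, with $c_3>0$ independent of $f$.

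By the definition of $p_*$, there is a nonzero $0\leq\chi_1(\sigma,y)\in\CIc$ on whose support $p_1\neq p_1^+$ and $\Re p_1\leq p_*+c_3/4$. The function $f=\chi_1\Psi(\tau-S)e^{p_*(T-S)}\overline{\psi_1}$ is of the type just considered. For it, $\int f\psi\,\dd\mu\gtrsim e^{-p_*(T-S)-c_3T/2}$. This is a contradiction for large $T$.
\end{proof}

\subsection{A conformally flat example}

Recall that the forward fundamental solution of $\Box_{g_0}$ is $\mathcal E=c_n\chi_+^{-m}(t^2-r^2)$ in $t>0$, where $c_n\neq0$, $\chi_+^\lambda(\varsigma)=\varsigma_+^\lambda/\Gamma(\lambda+1)$, and $\chi_+^\lambda*\chi_+^{\lambda'}=\chi_+^{\lambda+\lambda'+1}$ \cite[\S\S3.2, 3.4, 6.2]{Hor}.

\begin{proof}[Proof of the lower bound in Corollary~\ref{CorDecay}]
If $n=2$ and $\ell=\frac12$, we take $g=g_0$. In all other cases $\ell<m$. Let $f_0\in\CIc(\{t>0\})$ be radial, with nonzero free radiation field $v_0(t_*)$. As $v_0$ vanishes for $t_*\ll0$, there is a real $\chi\in\CIc(\R)$ with $\int\chi'v_0\neq0$. Let $\chi_1(r)$ vanish for small $r$ and equal $1$ for large $r$. For small $\delta>0$ put
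\[
 \Theta=1+\delta\chi(t_*)\chi_1(r)r^{-\ell},\qquad g=\Theta^{4/(n-1)}g_0.
\]
Then $\Box_g$ satisfies (A1)--(A3). By conformal covariance, $\Box_gu=\Theta^{-\frac{n+3}{n-1}}f_0$ is equivalent to $(\Box_{g_0}+V)v=f_0$, where $v=\Theta u$ and
\[
 V=-\Theta^{-1}\Box_{g_0}\Theta=-2\delta(m-\ell)\chi'(t_*)r^{-1-\ell}+O(r^{-1-2\ell}).
\]
Use the forward estimate for $\Box_{g_0}$ with $-\nu<a<0$, $\nu<\ell$, and large $b_+$. The norm of $X$ then controls the radiation field in $L^2_\loc$, and $V$ is a perturbation of norm $O(\delta)$. Hence the radiation field $v_\delta$ of $v$ satisfies $\int\chi'v_\delta\neq0$ for small $\delta$.

Let $0\leq\vartheta\in\CIc((1,2))$ be nonzero, and let $\psi(z)=\int\vartheta(t)\mathcal E((t,0)-z)\,\dd t$. This radial function is smooth away from $[1,2]\times\{0\}$. By homogeneity,
\[
 T^{-1}\int\vartheta(t/T)v(t,0)\,\dd t=T^{-2m}\int(f_0-Vv)(z)\,\psi(z/T)\,\dd z.
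\]
The contribution of $f_0$ is $O(T^{-2m})$. Since $\ell<m$, dominated convergence shows that the contribution of $Vv$ is $T^{-m-\ell}(cJ\int\chi'v_\delta+o(1))$, where $c\neq0$ and
\begin{align*}
 J=\int_0^\infty\psi|_{t=r}\,r^{m-1-\ell}\,\dd r&=c_n\iint\vartheta(t)t^{-m}\chi_+^{-m}(t-2r)\,r^{m-1-\ell}\,\dd r\,\dd t\\
 &=c_n2^{\ell-m}\Gamma(m-\ell)\int\vartheta(t)t^{-m}\chi_+^{-\ell}(t)\,\dd t\neq0.
\end{align*}
As $u=v$ at $r=0$, the claim follows.
\end{proof}

\section{The full range of weights on Minkowski space}\label{SMink}

We now prove Theorem~\ref{ThmMink}. In this section we put
\[
 a=-\aI-\half,\qquad a'=-\bI-\half,\qquad\gamma_-=-\alpha_0-1,\qquad\gamma_+=-\alpha_+-1.
\]
The conditions of the theorem become
\begin{equation}\label{EqMC}
 a'\leq a,\quad a>\max(0,\gamma_-),\quad a'<\gamma_+,\quad\gamma_-\leq\gamma_+,\quad\text{and }\gamma_+>-m\text{ for even }n.
\end{equation}
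Take a partition of unity $\chi_{ij}$, $i,j\in\mathbb Z$, subordinate to the blocks $\{|\sigma-i|\leq1,\ |\tau-j|\leq1\}$. On nonempty blocks $|i|\leq j+C$. The norms in~\eqref{EqMap} are $\ell^2$ sums of the unweighted norms, relative to $\mu$, of $e^{-F_{a'}(i,j)}\chi_{ij}f^\sharp$ and $e^{-F_a(i,j)}\chi_{ij}\phi$, where
\[
 F_a(i,j)=a(j-|i|)+\gamma_\pm|i|\qquad\text{for }\pm i\geq0.
\]

\pfstep{Bounds between blocks.} Let $K$ be the norm of $\chi_{ij}L^{-1}\chi_{i'j'}$ between the unweighted spaces of orders $(s-1;k)$ and $(s;k)$. Since $t\pm r$ are nondecreasing along future causal curves, $K=0$ unless $j\geq j'-C$ and $i\geq i'-C$. We claim that for all $\eps>0$,
\begin{equation}\label{EqBlock}
 K\leq C_\eps\exp\bigl(\eps|j-j'|+\eps\bigl||i|-|i'|\bigr|\bigr).
\end{equation}
Indeed, \cite[Theorem~1.2]{HV} holds for the weight $F=\eps(\tau+\sigma)$, and gives $K\lesssim e^{\eps(j-j')+\eps(i-i')}$. Now dilate by $e^{-l}$, where $l=\min(|i|,|i'|)$. On both blocks, this multiplies $R$ and $\la t_*\ra$ by $e^{-l}$ up to bounded factors, and it preserves the edge-b- and b-structures uniformly. So it changes $K$ by a bounded factor, and it lowers $j,j',|i|,|i'|$ by $l+O(1)$. One of the new $\sigma$-indices is bounded, and~\eqref{EqBlock} follows.

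If $i\geq j'+C_1$ with $C_1$ large, then $z-z'$ is timelike for $z,z'$ in the two blocks, and $-g_0(z-z',z-z')\sim t^2-r^2$. For odd $n$ this gives $K=0$. For even $n$, the kernel $\mathcal E(z-z')$ and all its b-derivatives in $z$ are $O((t^2-r^2)^{-m})$. Since $|f\,\dd z'|\sim R^m|f^\sharp|\,\dd\mu$, we get
\begin{equation}\label{EqTail}
 K\lesssim e^{-m(i-j')}.
\end{equation}

\pfstep{Sufficiency.} We apply Schur's test to the matrix $\mathcal K=Ke^{F_{a'}(i',j')-F_a(i,j)}$. Put $d=j'-|i|$ and $d'=j'-|i'|\geq-C$. For $i\geq j'+C_1$ and even $n$, the bound~\eqref{EqTail} and $\gamma_-\leq\gamma_+$ give
\[
 \mathcal K\lesssim e^{-a(j-i)-(\gamma_++m)(i-j')-(\gamma_+-a')d'}.
\]
In the remaining region $i<j'+C_1$, we have $d\geq-C$ and $F_a(i,j)=a(j-j')+F_a(i,j')$.

If $\gamma_-<\gamma_+$, choose $a''\in[a',a]\cap(\gamma_-,\gamma_+)$. Then
\[
 F_{a'}(i',j')-F_a(i,j')\leq F_{a''}(i',j')-F_{a''}(i,j')+C\leq-c(i-i')+C',
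\]
because $F_{a''}(\cdot,j')$ has the positive slopes $a''-\gamma_-$ and $\gamma_+-a''$. By~\eqref{EqBlock} with small $\eps$, we get $\mathcal K\lesssim e^{-c'(|j-j'|+|i-i'|)}$.

If $\gamma_-=\gamma_+$, then $a'<\gamma_+<a$, and
\[
 F_{a'}(i',j')-F_a(i,j')=-(\gamma_+-a')d'-(a-\gamma_+)d.
\]
As $||i|-|i'||=|d-d'|$, we get $\mathcal K\lesssim e^{-c'(|j-j'|+d+d')}$. In all cases, the row and column sums of $\mathcal K$ are bounded. This proves~\eqref{EqMap}.

\pfstep{Necessity.} Testing~\eqref{EqMap} on bump functions $\phi$ in the blocks $(0,j)$ gives $a'\leq a$. A solution with $f\in\CIc$ and nonzero radiation field gives $a>0$. For even $n$ and $\int f\neq0$, we have $u\sim c(t^2-r^2)^{-m}$ in $r\leq t/2$ as $t\to\infty$, which gives $\gamma_+>-m$.

The backward light cone of a point of $\{t=r>0\}$ meets $\{0<t<r\}$. So there is $f\in\CIc(\{0<t<r\})$ whose forward solution $u$ is nonzero at that point. Applying~\eqref{EqMap} to $u(e^{-j}\cdot)$ gives
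\[
 \sum_{|i|\leq j-C}e^{-2F_a(i,j)}\lesssim e^{-2\gamma_-j}.
\]
The terms with $i\leq0$ force $a>\gamma_-$, and the term $i=j-C$ forces $\gamma_+\geq\gamma_-$.

Dually, there is a real $\varphi\in\CIc(\cC)$ whose backward solution $\psi$ is positive near a point of $\{t=r>0\}$. Let $f^\sharp$ be a positive linear combination of bump functions in the blocks $(i,j)$, $0\leq i\leq j-C$, supported near the dilate of that point by $e^j$. We have $\int Gf\cdot\varphi(e^{-j}\cdot)=e^{2j}\int f\cdot\psi(e^{-j}\cdot)$. Optimizing the coefficients in~\eqref{EqMap} gives
\[
 \sum_{0\leq i\leq j-C}e^{2F_{a'}(i,j)}\lesssim e^{2\gamma_+j},
\]
and hence $a'<\gamma_+$. This establishes~\eqref{EqMC} and completes the proof of Theorem~\ref{ThmMink}.\qed

\begin{thebibliography}{BVW15}

\bibitem[BVW15]{BVW} D.~Baskin, A.~Vasy, and J.~Wunsch. Asymptotics of radiation fields in asymptotically Minkowski space. \emph{Amer. J. Math.} 137 (2015), 1293--1364.

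\bibitem[BL76]{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation spaces. An introduction}. Springer, 1976.

\bibitem[Bur02]{Burq} N.~Burq. Semi-classical estimates for the resolvent in nontrapping geometries. \emph{Int. Math. Res. Not.} (2002), no.~5, 221--241.

\bibitem[DR10]{DR} M.~Dafermos and I.~Rodnianski. A new physical-space approach to decay for the wave equation with applications to black hole spacetimes. In \emph{XVIth International Congress on Mathematical Physics}, World Scientific, 2010, 421--432.

\bibitem[G\'er91]{Ger} P.~G\'erard. Microlocal defect measures. \emph{Comm. Partial Differential Equations} 16 (1991), 1761--1794.

\bibitem[Gui05]{Gui} C.~Guillarmou. Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds. \emph{Duke Math. J.} 129 (2005), 1--37.

\bibitem[Hin23]{HI} P.~Hintz. Linear waves on asymptotically flat spacetimes. I. arXiv:2302.14647.

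\bibitem[Hin26]{HII} P.~Hintz. (Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications. arXiv:2606.28008.

\bibitem[HV23]{HV} P.~Hintz and A.~Vasy. Microlocal analysis near null infinity in asymptotically flat spacetimes. arXiv:2302.14613.

\bibitem[Hor18]{Hora} R.~Hora. Resolvent estimates on asymptotically hyperbolic spaces. arXiv:1805.07400.

\bibitem[H\"or90]{Hor} L.~H\"ormander. \emph{The analysis of linear partial differential operators. I}. Second edition, Springer, 1990.

\bibitem[KK25]{KK} I.~Kadar and L.~Kehrberger. Scattering, polyhomogeneity and asymptotics for quasilinear wave equations from past to future null infinity. arXiv:2501.09814.

\bibitem[Kei18]{Keir} J.~Keir. The weak null condition and global existence using the $p$-weighted energy method. arXiv:1808.09982.

\bibitem[LO24]{LO} J.~Luk and S.-J.~Oh. Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions. arXiv:2404.02220.

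\bibitem[MM87]{MM} R.~Mazzeo and R.~Melrose. Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature. \emph{J. Funct. Anal.} 75 (1987), 260--310.

\bibitem[Mos15]{Mos} G.~Moschidis. The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications. arXiv:1509.08489.

\bibitem[VdM25]{VdM} M.~Van de Moortel. An extension of the $r^p$ method for wave equations with scale-critical potentials and first-order terms. arXiv:2505.13711.

\bibitem[Vas13]{Vasy} A.~Vasy. Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces (with an appendix by S.~Dyatlov). \emph{Invent. Math.} 194 (2013), 381--513.

\end{thebibliography}
\end{document}
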